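\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\Wwi}{\mathcal W_{\mathrm{wi}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\GQ}{\operatorname{Gal}(\overline{\Q}/\Q)}
\DeclareMathOperator{\FPdim}{FPdim}
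\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Higher central charges and torsion in the Witt group]
{Higher central charges and torsion in the Witt group of braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that higher central charges do not detect the torsion in the Witt group of
unitary modular categories, even modulo the classes of weakly integral categories.
Our example is a Wess-Zumino-Witten category of central charge $24$. Its fourth power
is a Drinfeld center and all its higher central charges are trivial, but its product
with a weakly integral category is never a Drinfeld center.

We also prove that, in the Witt group of all non-degenerate braided fusion categories,
the torsion classes with trivial signatures have infinite rank modulo the weakly
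integral classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Witt group $\W$ of non-degenerate braided fusion categories over $\mathbb C$ was
introduced by Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO}. It is the quotient of
the monoid of such categories by the submonoid of Drinfeld centers. The class of a
modular category is the obstruction to a topological boundary condition for the
associated three dimensional field theory (see Freed-Teleman \cite{FT}), and one would
like to detect it by numerical invariants.

Let $\Cc$ be a pseudo-unitary modular category whose simple objects $X$ have
dimensions $d_X>0$ and twists $\theta_X$. For $n$ prime to the orders of all the
twists, put
$$\tau_n(\Cc)=\sum_X d_X^2\,\theta_X^n,\qquad \xi_n(\Cc)=\tau_n(\Cc)/|\tau_n(\Cc)|.$$
The number $\xi_1$ is the usual multiplicative central charge. Ng-Schopieray-Wang
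\cite{NSW} introduced the {\em higher central charges} $\xi_n$ and proved their Witt
invariance. Ng-Rowell-Wang-Zhang \cite{NRWZ} expressed them through $\xi_1$ and the
{\em signature}, which records the signs of the Galois conjugates of $\sqrt{\dim\Cc}$.
With the signature they proved the conjecture of Davydov-Nikshych-Ostrik \cite{DNO}
that the non-pointed torsion in the super Witt group has infinite rank.

There are two familiar ways in which these invariants are incomplete. First, they have
finite order, whereas $\W$ has elements of infinite order \cite{DMNO}. Secondly, they
miss some pointed classes, such as the sum of the anisotropic planes over
$\mathbb F_3$ and $\mathbb F_5$. The second defect is well understood:
Kaidi-Komargodski-Ohmori-Seifnashri-Shao \cite{KKOSS} showed that additional Gauss
sums give a complete set of obstructions for pointed categories.

Recall that a fusion category is {\em weakly integral} if its Frobenius-Perron
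dimension is an integer. Let $\Wwi\subseteq\W$ be the subgroup of classes with a weakly
integral representative. It contains the pointed and the Ising classes. The works
\cite{KKOSS,NRWZ} suggest the following question, which asks whether the two defects
above are essentially the only ones.

\begin{question}\label{q:main}
Let $\Cc$ be a pseudo-unitary modular category of finite order in $\W$ whose higher
central charges are all equal to $1$. Does the class of $\Cc$ lie in $\Wwi$?
\end{question}

We answer this question in the negative. For a simple Lie algebra $\mathfrak g$, let
$\Cc(\mathfrak g,k)$ denote the unitary modular category of integrable level $k$
modules over the associated affine Lie algebra.

\begin{theorem}\label{thm:main1}
The unitary modular category
$$\Mc=\Cc(\so_7,7)\boxtimes\Cc(\fsl_2,6)\boxtimes\Cc(\fsl_6,1)\boxtimes\Cc(\so_9,1)$$
has the following properties:
\begin{enumerate}
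\item the class $[\Mc]$ has order $4$ in $\W$;
\item $\xi_n(\Mc)=1$ for every $n$ prime to the orders of the twists of $\Mc$;
\item $[\Mc]\notin\Wwi$. Equivalently, there is no weakly integral non-degenerate
braided fusion category $\Dc$ for which $\Mc\boxtimes\Dc$ is a Drinfeld center.
\end{enumerate}
\end{theorem}

For categories that are not pseudo-unitary there is no preferred spherical structure,
and one works with signatures in place of Gauss sums. There are now two of them
\cite{NRWZ}: the signature $\varepsilon$ defined by the Frobenius-Perron dimension and
the signature $\varepsilon'$ defined by the global dimension (Definition
\ref{def:signature}). In this setting the failure is much larger.

\begin{theorem}\label{thm:main2}
Let $\mathcal K$ be the group of torsion classes $x\in\W$ with
$\varepsilon(x)=\varepsilon'(x)=1$. The image of $\mathcal K$ in $\W/\Wwi$ contains an
elementary abelian $2$-group of infinite rank.
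\end{theorem}

\begin{remark}
The categories used for Theorem \ref{thm:main2} are not pseudo-unitary, and Theorem
\ref{thm:main1} rests on a numerical coincidence in small rank. We do not know whether
the pseudo-unitary counterexamples to Question \ref{q:main} span an infinite subgroup
of $\W/\Wwi$.
\end{remark}

The argument occupies three parts, which we now outline.

\medskip\noindent{\bf Part I.}
We recall the signatures and their relation to Gauss sums. We then record the
constraints that Galois conjugation places on a connected \'etale algebra. The main one
is the parity rule of Coste-Gannon \cite{CG}, which Gannon \cite{Gan} has used to
classify \'etale algebras in small rank.

\medskip\noindent{\bf Part II.}
We study the categories $\Bc_r=\Cc(\so_{2r+1},2r+1)$, which were singled out in
\cite{DNO} as a source of torsion. Infinitely many of them have independent signatures
by \cite{NRWZ}. We observe that the signatures of $\Bc_3$ and $\Bc_1$ differ only by a
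quadratic character. On the other hand, we show that $\Bc_3$ is completely anisotropic,
so that the field generated by its dimension separates the two classes. This proves
Theorem \ref{thm:main1}.

\medskip\noindent{\bf Part III.}
For each $r$ we find a Galois conjugate of $\Bc_r$ whose signature $\varepsilon'$
differs from that of $\Bc_r$ by a character independent of $r$. The conjugating
automorphisms can be taken arbitrarily close to the identity. Combined with the
structure theorem of \cite{DNO}, this proves Theorem \ref{thm:main2}.

\section*{Part I: Signatures and \'etale algebras}
This part collects the general facts that we need. All fusion categories are over
$\mathbb C$.

\section{The Witt group and its signatures}\label{sec:witt}

\subsection{Dimensions}\label{ss:dimensions}
We use the following facts from \cite{ENO} and \cite{Ost}. For a fusion category $\Cc$,
the algebraic integers $\dim\Cc$ and $\FPdim\Cc$ are totally positive. The
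Frobenius-Perron dimension of an object, or of a category, is at least the absolute
value of each of its Galois conjugates. The category is {\em pseudo-unitary} if
$\dim\Cc=\FPdim\Cc$. It then has a unique spherical structure with $d_X=\FPdim X$, and
we always use this one. A weakly integral category is pseudo-unitary, and its simple
objects satisfy $d_X^2\in\Z$ \cite[Props. 8.24, 8.27]{ENO}. In particular its fusion
subcategories are weakly integral.

\subsection{Witt classes}\label{ss:witt}
For a connected \'etale algebra $A$ in a braided fusion category $\Cc$, we write
$\Cc_A$ for the category of $A$-modules and $\Cc_A^0$ for the subcategory of local
modules. One calls $\Cc$ {\em completely anisotropic} if $A=\mathbf 1$ is the only such
algebra. We recall from \cite[\S\S5--6]{DMNO}:
\begin{enumerate}
\item[(W1)] We have $[\Cc]=1$ if and only if $\Cc$ is a Drinfeld center, and
$[\Cc]^{-1}=[\Cc^{\rev}]$. Each class contains a unique completely anisotropic category
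up to braided equivalence. For any $\Cc$ in the class, this category has the form
$\Cc_A^0$.
\item[(W2)] A conformal embedding
$\bigoplus_i(\mathfrak g_i)_{k_i}\subset\mathfrak g_1$ gives the relation
$\prod_i[\Cc(\mathfrak g_i,k_i)]=[\Cc(\mathfrak g,1)]$.
\item[(W3)] The class $I$ of the Ising category of central charge $1/2$ has order $16$.
We have $[\Cc(\so_N,1)]=I^N$ for $N\geq5$ and $[\Cc(\fsl_2,1)]^2=I^4$.
\end{enumerate}

\subsection{Signatures and Gauss sums}
Square roots of positive numbers are taken to be positive, and we put
$D(\Cc)=\sqrt{\dim\Cc}$.

\begin{definition}[\cite{NRWZ}]\label{def:signature}
The signatures of $\Cc$ are the functions $\GQ\to\{\pm1\}$ given by
$$\varepsilon(\Cc)(\sigma)=\operatorname{sgn}\sigma\big(\sqrt{\FPdim\Cc}\big),\qquad
\varepsilon'(\Cc)(\sigma)=\operatorname{sgn}\sigma\big(D(\Cc)\big).$$
\end{definition}

Both are multiplicative in $\Cc$. For the center of a fusion category $\mathcal A$ the
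two square roots are $\FPdim\mathcal A$ and $\dim\mathcal A$, which are totally
positive. Hence $\varepsilon$ and $\varepsilon'$ are homomorphisms on $\W$. They agree
on $\Wwi$.

The next statement is a special case of the formula for higher central charges in
\cite{NRWZ}. We include its short proof.

\begin{proposition}\label{prop:gauss}
Let $\Cc$ be a pseudo-unitary modular category with $\xi_1(\Cc)=1$. If $D(\Cc)$ is
totally positive, then all the higher central charges of $\Cc$ equal $1$.
\end{proposition}

\begin{proof}
Put $D=D(\Cc)$. Let $s$ be the unitary S-matrix, so that $s_{\mathbf 1,X}=d_X/D$, and
let $t=\operatorname{diag}(\theta_X)$ have order $N$. Since $\xi_1=1$, these matrices
define a linear representation of $\operatorname{SL}_2(\Z)$. By
\cite[Thm. II]{DLN}, it is defined over $\Q(\zeta_N)$, and for $an\equiv1\pmod N$ the
automorphism $\sigma_a:\zeta_N\mapsto\zeta_N^a$ satisfies
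$$\sigma_a(s)=t^a\,s\,t^n\,s\,t^a.$$
The $(\mathbf 1,\mathbf 1)$ entry of this identity is
$\sigma_a(D)^{-1}=\tau_n(\Cc)/D^2$. Hence $\tau_n(\Cc)>0$.
\end{proof}

\section{Galois constraints on \'etale algebras}\label{sec:etale}
In this section $\Cc$ is a pseudo-unitary modular category and $A\in\Cc$ is a connected
\'etale algebra. Then $A$ has trivial twist (see \cite{NSW}). By Kirillov-Ostrik
\cite[\S4]{KO}, the category $\Cc_A^0$ is modular, a local module $M$ has dimension
$d_M/d_A>0$ in it, and
\begin{equation}\label{eq:condense}
\dim\Cc_A^0=\dim\Cc/d_A^2.
\end{equation}
In particular $\Cc_A^0$ is pseudo-unitary. Moreover the matrix
$b_{M,X}=\dim\Hom_{\Cc}(X,M)$ satisfies $b\,s=s^0\,b$, where $s$ and $s^0$ are the
unitary S-matrices of $\Cc$ and $\Cc_A^0$.

\begin{lemma}[Parity rule \cite{CG,Gan}]\label{lem:parity}
Every simple summand of $A$ has totally positive dimension.
\end{lemma}

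\begin{proof}
As $s$ and $s^0$ are symmetric, the non-negative integer matrix $Z=b^Tb$ commutes with
$s$. Since $\Hom_{\Cc}(\mathbf 1,M)=\Hom_A(A,M)$, the entry $Z_{\mathbf 1,X}$ is the
multiplicity of $X$ in $A$. For $\sigma\in\GQ$ there are a permutation $\hat\sigma$ and
signs $e_\sigma(X)$ with
$$\sigma(s_{X,Y})=e_\sigma(X)\,s_{\hat\sigma X,Y}$$
(see \cite{CG,DLN}). The matrix $Z$ is rational, so it commutes with $\sigma(s)$, and
hence with the signed permutation matrix $\sigma(s)s^{-1}$. This gives
$$Z_{\hat\sigma\mathbf 1,\hat\sigma X}=e_\sigma(\mathbf 1)e_\sigma(X)Z_{\mathbf 1,X}.$$
If $X$ occurs in $A$, it follows that $e_\sigma(X)=e_\sigma(\mathbf 1)$. Therefore
$\sigma(d_X)=d_{\hat\sigma X}/d_{\hat\sigma\mathbf 1}>0$.
\end{proof}

\begin{corollary}\label{cor:field}
Let $K$ be a number field containing $d_X^2$ for every simple $X\in\Cc$. Then
$\dim\Cc_A^0\in K$.
\end{corollary}

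\begin{proof}
If $d_X\notin K$, then $-d_X$ is a conjugate of $d_X$, and $X$ does not occur in $A$ by
Lemma \ref{lem:parity}. Hence $d_A\in K$. Now apply Equation \eqref{eq:condense}.
\end{proof}

\section*{Part II: The unitary example}
In this part we introduce the categories $\Bc_r$, determine the \'etale algebras in
$\Bc_3$ and prove Theorem \ref{thm:main1}.

\section{The categories $\Bc_r$}\label{sec:Br}

\subsection{Witt classes and dimensions}
For $r\geq2$ let $\Bc_r=\Cc(\so_{2r+1},2r+1)$, and let $\Bc_1=\Cc(\fsl_2,6)$, which is
$\so_3$ at level $3$. The conformal embedding
$(\so_N)_N\oplus(\so_N)_N\subset(\so_{N^2})_1$ gives the relation \cite{DMNO,DNO}
\begin{equation}\label{eq:square}
[\Bc_r]^2=I^{(2r+1)^2}.
\end{equation}
The shifted level is $4r$ and $\rho=(r-\frac12,\dots,\frac32,\frac12)$. The
Kac-Peterson formula \cite[Ch. 13]{Kac} gives, for all $r\geq1$,
\begin{equation}\label{eq:KP}
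\frac1{D(\Bc_r)}=\frac{1}{2(4r)^{r/2}}\prod_{i=1}^r2\sin\frac{\pi(2i-1)}{8r}
\prod_{1\le i<j\le r}4\sin\frac{\pi(j-i)}{4r}\sin\frac{\pi(i+j-1)}{4r}.
\end{equation}
Consider the unit
$$u=(\sqrt3+\sqrt2)(2+\sqrt3)=11.74\ldots$$
Evaluating Equation \eqref{eq:KP} (see Appendix \ref{ap:dimensions}), we obtain
\begin{equation}\label{eq:D1D3}
D(\Bc_1)=\frac{4}{\sqrt{2-\sqrt2}},\qquad
D(\Bc_3)=\frac{24\sqrt2\,u}{\sqrt{2-\sqrt2}}.
\end{equation}
The ratio of these numbers is $6\sqrt2\,u$. Since
$\sqrt3\,u=(3+\sqrt6)(2+\sqrt3)$ is totally positive, the signatures of $\Bc_1$ and
$\Bc_3$ differ by the quadratic character of $\Q(\sqrt6)$.

We shall use two automorphisms of $\Q(\sqrt2,\sqrt3)$. Let $\alpha$ fix $\sqrt2$ and
negate $\sqrt3$, and let $\beta$ fix $\sqrt3$ and negate $\sqrt2$. Then
\begin{equation}\label{eq:conjugates}
\alpha(u)=-u^{-1},\qquad v:=\beta(u)=(\sqrt3-\sqrt2)(2+\sqrt3)=1.18\ldots
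\end{equation}

\subsection{Complete anisotropy of $\Bc_3$}
We label the simple object of highest weight $\lambda$ by the coordinates $(a,b,c)$ of
$2(\lambda+\rho)$. These are the triples of integers of equal parity with $a>b>c>0$ and
$a+b\leq22$. The unit object is $(5,3,1)$, and the twists are
$$\theta_{(a,b,c)}=\exp\Big(2\pi\sqrt{-1}\;\frac{a^2+b^2+c^2-35}{96}\Big).$$

\begin{lemma}\label{lem:bosons}
The simple objects of $\Bc_3$ with trivial twist, and their dimensions, are as follows:
$$\begin{array}{c|cccccc}
(a,b,c)&(5,3,1)&(11,3,1)&(9,7,1)&(13,7,3)&(11,9,5)&(17,5,3)\\ \hline
\rule{0pt}{13pt}d&1&\sqrt2\,u&3u&u^2&(3+2\sqrt2)\,u&\sqrt2\,u
\end{array}$$
\end{lemma}

\begin{proof}
The twist is trivial exactly when $q=a^2+b^2+c^2$ is congruent to $35$ modulo $96$, and
this forces $a,b,c$ to be odd. Then $b\in\{3,5,7,9\}$ and
$$q\leq(22-b)^2+b^2+(b-2)^2\leq371.$$
So $q\in\{35,131,227,323\}$. The value $35$ gives the unit object. In the other cases
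$q/3<a^2\leq q-10$, and we list the possibilities for $(a,\,b^2+c^2)$.
\begin{itemize}
\item For $q=131$ they are $(11,10)$, $(9,50)$, $(7,82)$. The first two give $(11,3,1)$
and $(9,7,1)$.
\item For $q=227$ they are $(13,58)$, $(11,106)$, $(9,146)$. The first two give
$(13,7,3)$ and $(11,9,5)$.
\item For $q=323$ they are $(17,34)$, $(15,98)$, $(13,154)$, $(11,202)$. The first
gives $(17,5,3)$.
\end{itemize}
The remaining pairs have no odd solution with $a>b>c>0$. The dimensions are computed in
Appendix \ref{ap:dimensions}.
\end{proof}

The next result falls within the classification of \'etale algebras in rank at most
four announced in \cite{Gan}. We give a direct proof.

\begin{proposition}\label{prop:anisotropic}
The category $\Bc_3$ is completely anisotropic.
\end{proposition}

\begin{proof}
Let $A\in\Bc_3$ be a connected \'etale algebra. Its simple summands appear in Lemma
\ref{lem:bosons}. By Equation \eqref{eq:conjugates}, the automorphism $\alpha$ sends
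$\sqrt2\,u$, $3u$ and $(3+2\sqrt2)u$ to negative numbers. Hence Lemma \ref{lem:parity}
shows that $A$ is the sum of $\mathbf 1$ and $m\geq0$ copies of $(13,7,3)$. Thus
$d_A=1+mu^2$, and Equations \eqref{eq:condense} and \eqref{eq:D1D3} give
$$\delta:=\dim(\Bc_3)_A^0=\frac{1152}{(2-\sqrt2)(u^{-1}+mu)^2},\qquad
\beta(\delta)=\frac{1152}{(2+\sqrt2)(v^{-1}+mv)^2}.$$
The category $(\Bc_3)_A^0$ is pseudo-unitary, so $\beta(\delta)\leq\delta$. This says
that
$$u^{-1}+mu\leq(1+\sqrt2)(v^{-1}+mv).$$
If $m\geq1$, the left side exceeds $11m$, while $1<v<2$ makes the right side less than
$\frac52\cdot3m$. Therefore $m=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}

\subsection{The order of the class}
Write $p_n=[\Cc(\fsl_n,1)]$. The level one conformal embeddings
$\fsl_6\oplus\fsl_3\oplus\fsl_2\subset\mathfrak e_8$ and
$\fsl_3^{\oplus4}\subset\mathfrak e_8$ give $p_6p_3p_2=1$ and $p_3^4=1$. By (W3) and
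Equation \eqref{eq:square},
$$[\Mc]^2=I^{49}\cdot I^{9}\cdot\big(p_3^{-2}I^{-4}\big)\cdot I^{18}=I^{8}p_3^{2}.$$
Hence $[\Mc]^4=1$. The class $p_3^2$ is represented by the pointed category of the
anisotropic form $x^2+y^2$ on $\mathbb F_3^2$. This category is completely anisotropic
of dimension $9$. The class $I^8$ has a representative of dimension $4$. So these two
classes are distinct by (W1), and $[\Mc]^2\neq1$.

\subsection{The higher central charges}
The four factors of $\Mc$ have central charges $\frac{49}4$, $\frac94$, $5$ and
$\frac92$. Their sum is $24$, so $\xi_1(\Mc)=\exp(2\pi\sqrt{-1}\cdot24/8)=1$. The last
two factors have dimensions $6$ and $4$. Hence Equation \eqref{eq:D1D3} gives
$$D(\Mc)=\frac{96\sqrt2\,u}{2-\sqrt2}\cdot\sqrt6\cdot2
=192\,(2+\sqrt2)(2+\sqrt3)(3+\sqrt6).$$
This number is totally positive, and Proposition \ref{prop:gauss} proves (2).

\subsection{The class is not weakly integral}
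Suppose that $[\Mc]=[\Dc]$ with $\Dc$ weakly integral. Then $[\Bc_3]=[\Ec]$, where
$$\Ec=\Dc\boxtimes\big(\Bc_1\boxtimes\Cc(\fsl_6,1)\boxtimes\Cc(\so_9,1)\big)^{\rev}.$$
The category $\Ec$ is pseudo-unitary. The squared dimensions of the simple objects of
$\Bc_1$ are the numbers $\sin^2(j\pi/8)/\sin^2(\pi/8)$, which lie in $\Q(\sqrt2)$. The
other factors of $\Ec$ are weakly integral. Thus $d_X^2\in\Q(\sqrt2)$ for every simple
$X\in\Ec$.

By Proposition \ref{prop:anisotropic} and (W1), we have $\Bc_3\simeq\Ec_A^0$ for some
connected \'etale algebra $A$. Corollary \ref{cor:field} then gives
$\dim\Bc_3\in\Q(\sqrt2)$, and so $u^2\in\Q(\sqrt2)$ by Equation \eqref{eq:D1D3}. This
is impossible, because $\alpha(u^2)=u^{-2}\neq u^2$. \qed

\section*{Part III: Galois conjugates}
We now drop pseudo-unitarity and prove Theorem \ref{thm:main2}.

\section{The support of a torsion class}\label{sec:support}
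A braided fusion category is {\em slightly degenerate} if its M\"uger center is
$\sVec$. It is {\em $s$-simple} if in addition it is not pointed and has no fusion
subcategory strictly between $\sVec$ and itself. Let $s\W$ be the Witt group of
slightly degenerate categories \cite{DNO}, and let $s\W_{\mathrm{pt}}$ be the subgroup
of pointed classes. Let $\mathfrak S$ be the set of equivalence classes of completely
anisotropic $s$-simple categories $\Sc$ with $\Sc\simeq\Sc^{\rev}$.

\begin{theorem}[{\cite[Thm. 4.13 and \S5]{DNO}, \cite{JFR}}]\label{thm:DNO}
Consider the homomorphism $\Phi:\W\to s\W$ given by
$[\Cc]\mapsto[\Cc\boxtimes\sVec]$.
\begin{enumerate}
\item The class of a slightly degenerate category $\Ec$ contains a unique completely
anisotropic category. It has the form $\Ec_A^0$, and it is a product over $\sVec$ of a
pointed subcategory and of $s$-simple subcategories.
\item The torsion subgroup of $s\W$ is
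$s\W_{\mathrm{pt}}\oplus\bigoplus_{\Sc\in\mathfrak S}(\Z/2)\,[\Sc]$.
\item The kernel of $\Phi$ is generated by $I$.
\item Every slightly degenerate $\Ec$ has a minimal non-degenerate extension
$\widetilde{\Ec}$. It satisfies $\FPdim\widetilde{\Ec}=2\FPdim\Ec$ and
$\Phi([\widetilde{\Ec}])=[\Ec]$.
\end{enumerate}
\end{theorem}

The existence statement in (4) is due to Johnson-Freyd and Reutter \cite{JFR}.

\begin{definition}
For a torsion class $x\in\W$, the {\em support} $\supp(x)$ is the finite set of those
$\Sc\in\mathfrak S$ which are not weakly integral and have non-zero coefficient in
$\Phi(x)$.
\end{definition}

The support of a product is the symmetric difference of the supports.

\begin{lemma}\label{lem:support}
A torsion class $x\in\W$ lies in $\Wwi$ if and only if $\supp(x)$ is empty.
\end{lemma}

\begin{proof}
Suppose that $\supp(x)$ is empty. Then $\Phi(x)=[\Ec]$ with $\Ec$ weakly integral.
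By Theorem \ref{thm:DNO}(3) and (4), the class $x$ is the product of
$[\widetilde{\Ec}]$ and a power of $I$. Hence $x\in\Wwi$.

Conversely, let $x=[\Dc]$ with $\Dc$ weakly integral. Put $\Ec=\Dc\boxtimes\sVec$ and
choose $A$ as in Theorem \ref{thm:DNO}(1). By \cite[Lemma 3.11]{DMNO},
$$\FPdim(A)\cdot\FPdim(\Ec_A)=\FPdim\Ec\in\Z.$$
A Galois automorphism fixes this product and cannot increase the absolute value of
either factor. It therefore preserves both absolute values. As $\FPdim(\Ec_A)$ is
totally positive, it must be rational, so $\Ec_A$ is weakly integral. Every $\Sc$ with
non-zero coefficient in $\Phi(x)$ is a fusion subcategory of $\Ec_A^0\subseteq\Ec_A$,
and is thus weakly integral.
\end{proof}

By Ocneanu rigidity, braided fusion categories and the equivalences between them can be
defined over number fields \cite{DHW,ENO}. Hence $\GQ$ acts on their equivalence
classes with open stabilizers. We write $\Cc\mapsto{}^\sigma\Cc$ for this action. It
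satisfies
$$\FPdim{}^\sigma\Cc=\FPdim\Cc,\qquad\dim{}^\sigma\Cc=\sigma(\dim\Cc).$$
It induces actions on $\W$ and $s\W$ which commute with $\Phi$, preserve $\Wwi$ and
$s\W_{\mathrm{pt}}$, and permute $\mathfrak S$. In particular
$\supp({}^\sigma x)={}^\sigma\!\supp(x)$. Consequently
\begin{equation}\label{eq:fixed}
{}^\sigma\Sc\simeq\Sc\quad\Longrightarrow\quad
\Sc\notin\supp({}^\sigma x\cdot x^{-1}).
\end{equation}

\section{Proof of Theorem \ref{thm:main2}}

\subsection{A signature computation}
Call a pair $(r,\sigma)$, with $r\geq1$ and $\sigma\in\GQ$, {\em admissible} if
$\sigma(\zeta)=\zeta^{1+4r}$ for $\zeta=\exp(2\pi\sqrt{-1}/16r)$. Such a $\sigma$
exists for every $r$, since $1+4r$ is prime to $16r$. For an admissible pair we put
$$y_{r,\sigma}=[{}^\sigma\Bc_r\boxtimes\Bc_r^{\rev}]\in\W.$$
By Equation \eqref{eq:square}, this is a torsion class and its square lies in $\Wwi$.
Let $\chi$ be the quadratic character of $\Q(\sqrt2)$.

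\begin{proposition}\label{prop:y}
For every admissible pair we have $\varepsilon(y_{r,\sigma})=1$ and
$\varepsilon'(y_{r,\sigma})=\chi$. In particular $y_{r,\sigma}\notin\Wwi$.
\end{proposition}

\begin{proof}
Put $D=D(\Bc_r)$. The Frobenius-Perron dimension of
${}^\sigma\Bc_r\boxtimes\Bc_r^{\rev}$ has the totally positive square root $D^2$. This
proves the first equality.

The automorphism $\sigma$ fixes $\sqrt{-1}=\zeta^{4r}$. Hence for every integer $m$,
$$\sigma\Big(\sin\frac{\pi m}{8r}\Big)=\sin\Big(\frac{\pi m}{8r}+\frac{\pi m}2\Big).$$
This is $\pm\sin(\pi m/8r)$ for even $m$ and $\pm\cos(\pi m/8r)$ for odd $m$. Put
$x_i=\pi(2i-1)/8r$. Equation \eqref{eq:KP} now gives $\sigma(D)=\pm D\,T$, where
$$T=\prod_{i=1}^r\tan x_i=\frac{\prod_{i=1}^r2\sin2x_i}{\prod_{i=1}^r(2\cos x_i)^2}>0.$$
Evaluating $z^{2r}+1$ at $z=1$ shows that
$$2=\prod_{0<m<4r,\ m\text{ odd}}2\sin\frac{\pi m}{4r}
=\Big(\prod_{i=1}^r2\sin2x_i\Big)^2.$$
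So $T$ is the product of $\sqrt2$ and a totally positive number. Since
$D({}^\sigma\Bc_r\boxtimes\Bc_r^{\rev})=D^2T$, the second equality follows. Finally,
$\varepsilon$ and $\varepsilon'$ agree on $\Wwi$, whereas $\chi\neq1$.
\end{proof}

\subsection{Infinitely many classes}

\begin{proposition}\label{prop:infinite}
The classes $y_{r,\sigma}$ have infinitely many distinct images in $\W/\Wwi$.
\end{proposition}

\begin{proof}
Suppose that there are only finitely many. By Lemma \ref{lem:support}, the support of a
torsion class depends only on its image in $\W/\Wwi$. Hence one finite set
$F\subseteq\mathfrak S$ contains the supports of all the $y_{r,\sigma}$.

Choose a number field $L$ such that $\operatorname{Gal}(\overline{\Q}/L)$ fixes every
element of $F$. By the Kronecker-Weber theorem, there is an $r$ such that the maximal
abelian subfield of $L$ lies in $\Q(\zeta_{4r})$. The automorphism
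$\zeta\mapsto\zeta^{1+4r}$ of $\Q(\zeta_{16r})$ fixes $\Q(\zeta_{4r})$, and so it fixes
$L\cap\Q(\zeta_{16r})$. It therefore extends to some
$\sigma\in\operatorname{Gal}(\overline{\Q}/L)$.

The pair $(r,\sigma)$ is admissible. By \eqref{eq:fixed}, the support of $y_{r,\sigma}$
does not meet $F$, so it is empty. Lemma \ref{lem:support} gives
$y_{r,\sigma}\in\Wwi$, which contradicts Proposition \ref{prop:y}.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main2}. Fix an admissible pair
$(1,\sigma_0)$. By Proposition \ref{prop:y}, all the classes
$y_{r,\sigma}\,y_{1,\sigma_0}^{-1}$ lie in $\mathcal K$. Their images in $\W/\Wwi$ have
order at most $2$, and by Proposition \ref{prop:infinite} there are infinitely many of
them. \qed

\appendix
\section{Quantum dimensions for $\so_7$ at level $7$}\label{ap:dimensions}
Put $s_j=2\sin(\pi j/24)$ and
$$\Delta(a,b,c)=s_as_bs_c\,s_{a-b}s_{a+b}\,s_{a-c}s_{a+c}\,s_{b-c}s_{b+c}.$$
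By the quantum Weyl formula, the object $(a,b,c)$ of $\Bc_3$ has dimension
$\Delta(a,b,c)/\Delta(5,3,1)$. Equation \eqref{eq:KP} reads
$$D(\Bc_1)=4/s_3,\qquad D(\Bc_3)=48\sqrt3/\Delta(5,3,1).$$
We have $s_{24-j}=s_j$, together with $s_4=1$, $s_6=\sqrt2$, $s_8=\sqrt3$, $s_{12}=2$
and $s_9=(1+\sqrt2)s_3$. The identity
$s_is_j=2\cos\frac{\pi(i-j)}{24}-2\cos\frac{\pi(i+j)}{24}$ gives
\begin{gather*}
s_2^2=2-\sqrt3,\qquad s_{10}^2=2+\sqrt3,\qquad s_2s_{10}=1,\qquad s_3^2=2-\sqrt2,\\
s_1s_5=\sqrt3-\sqrt2,\qquad s_7s_{11}=\sqrt3+\sqrt2,\qquad s_1s_7=\sqrt2-1,\\
s_5s_{11}=\sqrt2+1,\qquad s_1s_{11}=s_2,\qquad s_5s_7=s_{10}.
\end{gather*}
Substituting these values, we obtain
\begin{align*}
\Delta(5,3,1)&=\sqrt6\,s_3\,(s_1s_5)\,s_2^2=\sqrt6\,s_3\,u^{-1},\\
\Delta(11,3,1)&=2\sqrt3\,s_3\,(s_1s_{11})\,s_2s_{10}^2=2\sqrt3\,s_3,\\
\Delta(9,7,1)&=3\sqrt6\,s_9\,(s_1s_7)\,s_2s_{10}=3\sqrt6\,s_3,\\
\Delta(13,7,3)&=\sqrt6\,s_3\,(s_7s_{11})\,s_{10}^2=\sqrt6\,s_3\,u,\\
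\Delta(11,9,5)&=\sqrt6\,s_9\,(s_5s_{11})\,s_2s_{10}=\sqrt6\,(3+2\sqrt2)\,s_3,\\
\Delta(17,5,3)&=2\sqrt3\,s_3\,(s_5s_7)\,s_2^2s_{10}=2\sqrt3\,s_3.
\end{align*}
This proves Equation \eqref{eq:D1D3} and the dimensions stated in Lemma
\ref{lem:bosons}.

\end{document}
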